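\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cb}{\mathbb C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fl}{\mathfrak l}
\newcommand{\ot}{\otimes}
\newcommand{\wg}{\wedge}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\rt}{\triangleright}
\newcommand{\lt}{\triangleleft}
\newcommand{\acl}{\mathbin{\blacktriangleright\hspace{-4pt}\vartriangleleft}}
\newcommand{\cotens}{\mathbin{\square}}
\newcommand{\ps}[1]{_{(#1)}}
\newcommand{\ns}[1]{_{\langle #1\rangle}}
\newcommand{\sM}{{}^\sigma\!M_\delta}
\newcommand{\sI}{{}^\sigma\!I_\delta}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
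\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Injective comodules and the Hopf cyclic cohomology of Lie-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rangipour and S\"utl\"u expressed the periodic Hopf cyclic cohomology of a bicrossed product $\Fc\acl U(\Fg_1)$ as a relative cohomology of the Lie algebra $\Fg_1\bowtie\Fg_2$. We give a short proof of their theorem by resolving the coefficients. For a coefficient module which is injective as a comodule, both theories reduce to the same complex of colinear Chevalley-Eilenberg cochains, and every coefficient module has a resolution by such modules. No bicocyclic module and no Eilenberg-Zilber theorem is needed. We also remove one hypothesis, and we correct the parity and the domain of the van Est map in the original statement.
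\end{abstract}

\section{Introduction}

The comparison of group cohomology with Lie algebra cohomology goes back to van Est \cite{vE}. Hochschild and Mostow \cite{HM} based it on injective resolutions, and in that form it is a statement about comodules over a commutative Hopf algebra. A noncommutative counterpart was found by Connes and Moscovici \cite{CM}, who identified the periodic Hopf cyclic cohomology of their Hopf algebra $\Hc_n$ with Gelfand-Fuks cohomology. Moscovici and Rangipour \cite{MR09,MR11} derived this from a bicrossed product decomposition. Rangipour and S\"utl\"u \cite{RS,RS2} then obtained a general theorem, with coefficients, for the bicrossed products $\Hc=\Fc\acl U(\Fg_1)$ attached to a matched pair of Lie algebras $(\Fg_1,\Fg_2)$. It was extended to further coefficients, at the level of spectral sequences, in \cite{RS3,Su}. For matched pairs of Lie groups and one dimensional coefficients, Yang \cite{Y} gave formulas in the opposite direction by means of a convolution algebra.

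\medskip

The proof in \cite{RS} identifies the cocyclic module of $\Hc$ with the diagonal of a bicocyclic module, and passes to the total complex, a step which rests on the cyclic Eilenberg-Zilber theorem \cite{GJ}. It then antisymmetrizes in one direction, discards the Connes operator in the other, and compares the result with a Lie algebra bicomplex through an action of $U(\Fg_1)$ on the tensor powers of $U(\Fg_2)$.

We need none of these steps. Our starting point is that $\Fc$ is itself a coefficient module, so that every coefficient module $M$ has the resolution $I^q=M\ot\Fc^{\ot q+1}$ by coefficient modules which are injective as comodules. On such a module $I$ both theories are computed by the complex $D(I)=\Hom^\Fc(\wg^\bullet\Fg_1,I)$. The proof is the resulting chain of quasi-isomorphisms
\[
C(\Hc,\sM)\longrightarrow C(\Hc,\sI^\bullet)\longleftarrow D(I^\bullet)\longrightarrow C(\Fa,\Fh,I^\bullet)\longleftarrow C(\Fa,\Fh,M).
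\]
Apart from elementary homological algebra, it uses Cartier's computation of the cobar cohomology of $U(\Fg)$ and Poincar\'e duality for Lie algebras. From \cite{RS} it takes only the definitions.

Several ingredients have known sources. Lemma \ref{L-U} is the calculation of \cite[Proposition 7]{CM}, with coefficients. The complex $Z$ of Lemma \ref{L-Z} is a coalgebra version of Kadison's relative cyclic complex \cite{Kad}. Relative cyclic complexes and a form of Shapiro's lemma were applied to Hopf algebras by Jara and \c Stefan \cite{JS}. The complex $D$ is the usual one for the cohomology of a Harish-Chandra pair, and the last two arrows above follow the method of \cite{vE,HM}. The idea of obtaining the van Est map from a retraction of a double complex is taken from \cite{LM,MS}.

\medskip

In Section \ref{S2} we recall the objects involved and construct the resolution. In Section \ref{S3} we treat the two arrows on the left. In Section \ref{S4} we treat the two on the right and identify the van Est map $\Vc$, which completes the proof of the following form of \cite[Theorem 5.9]{RS}.

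\begin{theorem}\label{main}
Let $(\Fg_1,\Fg_2)$ be a matched pair of Lie algebras, $\Fa=\Fg_1\bowtie\Fg_2$, and $m=\dim\Fg_1$. Let $\Fc$ be a $(\Fg_1,\Fg_2)$-related Hopf algebra, and $\Fg_2=\Fh\ltimes\Fl$ an $\Fc$-Levi decomposition in which $\Fh$ is $\Fg_1$-invariant. Let $M$ be an induced $(\Fg_1,\Fc)$-module.
\begin{enumerate}
\item[\rm(a)] There is a natural isomorphism
\[
HP^\bullet(\Fc\acl U(\Fg_1),\sM)\;\cong\bigoplus_{i\equiv\bullet+m\ ({\rm mod}\ 2)}H^i(\Fa,\Fh,M).
\]
\item[\rm(b)] The left side is computed by the bicomplex $\wg^\bullet\Fg_1^*\ot M\ot\Fc^{\ot\bullet}$, and also by its sub-bicomplex of normalized $\Fh$-basic cochains. On the latter, $\Vc$ is a map of bicomplexes and induces the isomorphism {\rm(a)}.
\end{enumerate}
\end{theorem}

The statement in \cite{RS} has no shift by $m$ and no restriction to basic cochains. Taken literally it is false in both respects, as Examples \ref{E1} and \ref{E2} show. Nothing else is given up. The shift is invisible for even $m$, and (b) implies that $\Vc$ induces the isomorphism from the larger bicomplex whenever it is a map of bicomplexes there. The further assumption of \cite{RS}, that $\Fh$ acts on $\Fg_1$ by derivations, is not needed.

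\tableofcontents

\section{Lie-Hopf algebras and their coefficients}\label{S2}

We work over $\Cb$. Lie algebras are finite dimensional, modules need not be, and repeated indices are summed. Subsection \ref{SS-LH} fixes the Hopf algebra, Subsection \ref{SS-ind} constructs the resolution, and Subsection \ref{SS-HC} recalls the cohomology theory.

\subsection{Lie-Hopf algebras}\label{SS-LH}

Let a Lie algebra $\Fg$ of dimension $m$ act by derivations $\rt$ on a commutative Hopf algebra $\Fc$, and let $\Fc$ coact on $\Fg$ by $X\mapsto X\ns0\ot X\ns1$. In a basis we write $[X_i,X_j]=C_{ij}^kX_k$ and $X_i\mapsto X_j\ot f^j_i$. For a $\Fg$-module $W$ put
\begin{equation}\label{bullet}
X\bullet(w\ot f)=X\ns0w\ot X\ns1f+w\ot X\rt f,\qquad w\ot f\in W\ot\Fc .
\end{equation}
One calls $\Fc$ a {\em $\Fg$-Hopf algebra} if
\begin{gather}
\ve(X\rt f)=0,\qquad \Delta(X\rt f)=X\bullet\Delta(f),\label{ax1}\\
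X_i\rt f^k_j-X_j\rt f^k_i=C^l_{ij}f^k_l-C^k_{rs}f^r_if^s_j.\label{ax2}
\end{gather}
These are the conditions under which the bicrossed product $\Hc=\Fc\acl\Uc$, with $\Uc=U(\Fg)$, is defined \cite{Maj,RS}. It is the space $\Fc\ot\Uc$ with
\[
Xf-fX=X\rt f,\qquad \Delta(fu)=f\ps1{u\ps1}\ns0\ot f\ps2{u\ps1}\ns1u\ps2,
\]
where $\Uc$ is an $\Fc$-comodule coalgebra whose coaction extends that of $\Fg$.

We use two projections. The map $\pi:\Hc\to\Uc$, $\pi(fu)=\ve(f)u$, is a Hopf algebra map. The map $\rho:\Hc\to\Fc$, $\rho(fu)=\ve(u)f$, is a coalgebra map whose kernel is the left ideal $J=\Hc\Fg$. The formula for $\Delta$ gives
\begin{equation}\label{proj}
\begin{gathered}
(\rho\ot\Id)\Delta(fu)=f\ps1\ot f\ps2u,\qquad(\Id\ot\rho)\Delta(fu)=f\ps1u\ns0\ot f\ps2u\ns1,\\
(\Id\ot\pi)\Delta(fu)=fu\ps1\ot u\ps2 .
\end{gathered}
\end{equation}

\subsection{Resolutions of induced modules}\label{SS-ind}

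An {\em induced module} is a left $\Fg$-module $M$ with a right $\Fc$-coaction $\nabla v=v\ns0\ot v\ns1$ such that $\nabla(Xv)=X\bullet\nabla v$. By \eqref{ax1}, $\Fc$ is an induced module. Since $\Fc$ is commutative and $\Fg$ acts on it by derivations, a tensor product of induced modules is induced.

A comodule is injective if and only if it is a summand of a direct sum of copies of $\Fc$. For any comodule $W$ the bijection
\begin{equation}\label{t}
t:W\ot\Fc\to W\ot\Fc,\qquad t(w\ot f)=w\ns0\ot w\ns1f,
\end{equation}
turns the tensor product coaction into $\Id\ot\Delta$. Hence $W\ot I$ is injective whenever $I$ is. We call an induced module {\em $\Fc$-injective} if it is injective as a comodule.

\begin{lemma}\label{L-res}
Let $E\subseteq\Fc$ be an $\Fc$-injective induced submodule containing $1$, for instance $E=\Fc$. Every induced module $M$ has a resolution by the $\Fc$-injective induced modules $I_E^q=M\ot E^{\ot q+1}$, with augmentation $v\mapsto v\ot1$ and differential
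\[
b_I(v\ot f^0\ot\dots\ot f^q)=\sum_{i=0}^{q+1}(-1)^i\,v\ot f^0\ot\dots\ot f^{i-1}\ot1\ot f^i\ot\dots\ot f^q .
\]
\end{lemma}
\begin{proof}
The unit $\Cb\to E$ is a map of induced modules, and applying $\ve$ to $f^0$ is a linear contracting homotopy.
\end{proof}

\subsection{Hopf cyclic cohomology}\label{SS-HC}

A right module and left comodule $N$ over $\Hc$, with coaction $v\mapsto v_{[-1]}\ot v_{[0]}$, is {\em stable anti-Yetter-Drinfeld} (SAYD) if $v_{[0]}\cdot v_{[-1]}=v$ and
\begin{equation}\label{ayd}
(v\cdot h)_{[-1]}\ot(v\cdot h)_{[0]}=S(h\ps3)v_{[-1]}h\ps1\ot v_{[0]}\cdot h\ps2 .
\end{equation}
It defines the cocyclic module $C^n(\Hc,N)=N\ot_\Hc\Hc^{\ot n+1}$ of \cite{HKRS}, with
\[
\tau(v\ot c_0\ot\dots\ot c_n)=v_{[0]}\ot c_1\ot\dots\ot c_n\ot v_{[-1]}c_0 .
\]
For $i\le n$ the face $\p_i$ applies $\Delta$ to $c_i$, and the degeneracies apply $\ve$ to one of $c_1,\dots,c_n$. One has
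\begin{equation}\label{cyc}
\tau\p_0=\p_{n+1},\qquad\tau\p_i=\p_{i-1}\tau\quad(1\le i\le n+1).
\end{equation}
Taking $c_0=1$ identifies $C^n(\Hc,N)$ with $\Hc^{\ot n}\ot N$. Then $\p_0$ inserts $1$ in front and $\p_{n+1}$ applies the coaction of $N$. So $b=\sum(-1)^i\p_i$ is the cobar differential, and it depends only on the comodule $N$. The Connes operator on $C^n$ is
\[
B=(1+\lambda+\dots+\lambda^{n-1})\,s\,(1-\lambda),
\]
where $s$ applies $\ve$ to $c_0$, and $\lambda=(-1)^k\tau$ on $C^k$.

For any mixed complex $(C,b,B)$ in degrees $n\ge0$, the periodic cohomology $HP^\bullet$ is the cohomology of $b+B$ on $\bigoplus_{n\equiv\bullet}C^n$. A map of mixed complexes which is a quasi-isomorphism for $b$ induces an isomorphism on $HP$. Indeed, in its cone the top component of a cocycle can always be removed by a coboundary.

Let $\delta(X)=\Tr\ad_X$ and $\sigma=\det(f^j_i)$, so that the coaction on $\wg^m\Fg$ is given by $\sigma$. For an induced module $M$, let $\sM$ be the space $M$ with
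\[
v\cdot f=\ve(f)v,\qquad v\cdot X=\delta(X)v-Xv,\qquad v_{[-1]}\ot v_{[0]}=\sigma S(v\ns1)\ot v\ns0 .
\]
The statement of Theorem \ref{main} presupposes the following fact from \cite{RS}. We include a direct check.

\begin{lemma}
$\sM$ is an SAYD module over $\Hc$.
\end{lemma}
\begin{proof}
Stability, and \eqref{ayd} for $h\in\Fc$, are clear. As \eqref{ayd} is multiplicative in $h$, it remains to take $h=X_i$. Let $g^j_i=S(f^j_i)$ be the inverse matrix. From $\Delta X_i=X_j\ot f^j_i+1\ot X_i$ we get $S(X_i)=-X_jg^j_i$, so the right side of \eqref{ayd} is
\[
g^j_iv_{[-1]}\ot v_{[0]}\cdot X_j-X_j\rt(g^j_iv_{[-1]})\ot v_{[0]}.
\]
Applying the antipode axiom to \eqref{ax1} gives $S(X_i\rt f)=g^j_i\,X_j\rt S(f)$. With this and $\nabla(X_iv)=X_i\bullet\nabla v$, condition \eqref{ayd} reduces to $X_j\rt(g^j_i\sigma)=\sigma(g^l_i\delta(X_l)-\delta(X_i))$. The rules for differentiating an inverse matrix and a determinant, followed by \eqref{ax2}, give
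\[
X_j\rt(g^j_i\sigma)=\sigma g^l_ig^j_k(X_l\rt f^k_j-X_j\rt f^k_l)=\sigma(g^l_iC^j_{lj}-C^k_{ik}).\qedhere
\]
\end{proof}

\section{Hopf cyclic cohomology of Lie-Hopf algebras}\label{S3}

In Subsection \ref{SS-U} we recall the case $\Fc=\Cb$. In Subsection \ref{SS-inj} we lift it to $\Hc$, which settles the case of $\Fc$-injective coefficients. In Subsection \ref{SS-arb} we pass to arbitrary coefficients.

\subsection{The enveloping algebra}\label{SS-U}

We regard $\wg^n\Fg$ as the space of antisymmetric tensors in $\Uc^{\ot n}$, through $\frac1{n!}$ times the alternating sum. For a right $\Fg$-module $N$, the Chevalley-Eilenberg boundary on $\wg^n\Fg\ot N$ is
\[
\p_\Fg(w\ot v)=\sum_i(-1)^{i-1}\big(w_i\ot v\cdot Y_i-\tfrac12\ad_{Y_i}w_i\ot v\big),
\]
where $w=Y_1\wg\dots\wg Y_n$ and $w_i$ omits $Y_i$. We use two classical facts.
\begin{itemize}
\item {\em Cartier's theorem} (see \cite[XVIII.7]{Kas}; as a coalgebra $\Uc$ is the symmetric coalgebra of $\Fg$). The inclusion of $(\wg^\bullet\Fg,0)$ in the cobar complex $(\Uc^{\ot\bullet},b)$ is a quasi-isomorphism.
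\item {\em Poincar\'e duality} \cite{Haz}. Let $M$ be a left $\Fg$-module, and let $M_\delta$ be $M$ with $v\cdot X=\delta(X)v-Xv$. Contraction with a generator of $\wg^m\Fg$, multiplied by a sign depending only on $n$, is an isomorphism $\wg^{m-n}\Fg^*\ot M\to\wg^n\Fg\ot M_\delta$ which carries the Chevalley-Eilenberg coboundary $d$ to $\p_\Fg$.
\end{itemize}

\begin{lemma}\label{L-U}
Let $N$ be a right $\Uc$-module with the trivial coaction. On the subspace $\wg^n\Fg\ot N$ of $C^n(\Uc,N)$ one has $b=0$ and $B=\p_\Fg$.
\end{lemma}
\begin{proof}
Tensor products of primitive elements are $b$-cocycles. On $v\ot1\ot w$ the operator $s\lambda$ vanishes, and $s(v\ot1\ot w)=v\ot w$ is fixed by $\lambda$. Computing in $N\ot_\Uc\Uc^{\ot n}$, we get
\begin{align*}
B(v\ot1\ot w)&=n\,v\ot w=\sum_i(-1)^{i-1}v\ot Y_i\ot w_i\\
&=\sum_i(-1)^{i-1}\big(v\cdot Y_i\ot1\ot w_i-v\ot1\ot Y_iw_i\big),
\end{align*}
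where $Y_i$ acts on $w_i$ by left multiplication in each factor in turn. By antisymmetry each product $Y_iY_j$ may be replaced by $\frac12[Y_i,Y_j]$.
\end{proof}

\subsection{Injective coefficients}\label{SS-inj}

Let $N=\sM$. Since $\pi=\ve$ on $\Fc$, the map $\pi$ induces a map of cocyclic modules $C^\bullet(\Hc,N)\to C^\bullet(\Uc,N)$, where $\Uc$ coacts trivially on $N$. We now find a cocyclic submodule on which this map is injective.

Regard $\Hc$ as an $\Fc$-bicomodule through $\rho$. For a right comodule $W$ and a left comodule $V$, the cotensor product $W\cotens V\subseteq W\ot V$ is the equalizer of the two coactions $W\ot V\rightrightarrows W\ot\Fc\ot V$. Put
\[
Z^n=\Cb\cotens\underbrace{\Hc\cotens\cdots\cotens\Hc}_{n}\cotens N\ \subseteq\ \Hc^{\ot n}\ot N=C^n(\Hc,N).
\]

\begin{lemma}\label{L-Z}
$Z^\bullet$ is a cocyclic submodule, and $\pi$ maps $Z^n$ bijectively onto $\Uc^{\ot n}\cotens N$, where $\Uc^{\ot n}$ has the tensor product coaction.
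\end{lemma}
\begin{proof}
The faces preserve $Z$ because they are induced by the colinear maps $\Cb\to\Cb\cotens\Hc$, $\Hc\to\Hc\cotens\Hc$ and $N\to\Hc\cotens N$. So do the degeneracies, which are induced by $\rho$ and $W\cotens\Fc\cotens V\cong W\cotens V$.

For $0\le j\le n+1$, let $J_j\subseteq C^{n+1}$ be spanned by the tensors with $c_j\in J$. Since $J$ is a left ideal, $\tau$ maps $J_j$ into $J_{j-1}$ and $J_0$ into $J_{n+1}$. For the same reason, when $j\ge1$ the space $J_j$ is the kernel of $\rho$ applied to the $j$th factor of $\Hc^{\ot n+1}\ot N$. So, with $e_j=\p_{j-1}-\p_j$,
\[
Z^n=\{x\mid e_jx\in J_j\ \text{ for }1\le j\le n+1\}.
\]
By \eqref{cyc}, $e_j\tau=\tau e_{j+1}$ for $j\le n$, and $e_{n+1}\tau=\tau^2e_1$. Hence $\tau Z^n\subseteq Z^n$.

Finally let $W$ be a right comodule. By the first formula of \eqref{proj}, the map $\Id\ot\pi:W\cotens\Hc\to W\ot\Uc$ is bijective, with inverse $w\ot u\mapsto w\ns0\ot w\ns1u$. By the second, it carries the right coaction to the tensor product coaction. Apply this $n$ times, starting with $W=\Cb$.
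\end{proof}

For an induced module $M$, let
\[
D^p(M)=\Hom^\Fc(\wg^p\Fg,M)=(\wg^p\Fg^*\ot M)^{{\rm co}\,\Fc}
\]
be the space of colinear Chevalley-Eilenberg cochains.

\begin{proposition}\label{P-key}
$D^\bullet(M)$ is stable under $d$, and there is a natural map
\[
\kappa:D^{m-n}(M)\to C^n(\Hc,\sM)\qquad\text{with}\qquad b\kappa=0,\quad B\kappa=\kappa d .
\]
If $M$ is $\Fc$-injective, $\kappa$ identifies $D^{m-n}(M)$ with the $n$th cohomology of $b$.
\end{proposition}
\begin{proof}
As $\Fc$ is commutative, $\wg^n\Fg$ is a subcomodule of $\Uc^{\ot n}$, and
\[
\wg^n\Fg\cotens N=(\wg^n\Fg\ot N)\cap\pi Z^n .
\]
By Lemmas \ref{L-U} and \ref{L-Z}, these spaces form a mixed subcomplex of $C(\Uc,N)$ with $b=0$ and $B=\p_\Fg$, which lifts uniquely to $Z$. Let $\kappa$ be the lift.

The right comodule corresponding to $N$ under the antipode is $\wg^m\Fg^*\ot M$. Therefore $\wg^n\Fg\cotens N$ is the space of coinvariants of $\wg^n\Fg\ot\wg^m\Fg^*\ot M\cong\wg^{m-n}\Fg^*\ot M$. Thus Poincar\'e duality identifies $(\wg^n\Fg\cotens N,\p_\Fg)$ with $(D^{m-n}(M),d)$, which proves the first assertion.

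The map $\kappa:\wg^\bullet\Fg\cotens N\to(\Hc^{\ot\bullet}\ot N,b)$ is defined for every left $\Fc$-comodule $N$. It is natural in $N$ and commutes with direct sums. If $M$ is injective then so is $N$, so it suffices to prove the second assertion for $N=\Fc$.

By the third formula of \eqref{proj}, $\Hc$ is an injective right $\Uc$-comodule with coinvariants $\Fc$. Hence $\pi$ gives a map $\Hc^{\ot\bullet+1}\to\Uc^{\ot\bullet+1}$ of cobar resolutions of $\Cb$, both of which are injective over $\Uc$. It is therefore a homotopy equivalence of $\Uc$-comodules, and on coinvariants it gives a quasi-isomorphism
\[
\pi^{\ot\bullet}\ot\ve:\ \Hc^{\ot\bullet}\ot\Fc\longrightarrow\Uc^{\ot\bullet}.
\]
Its composite with $\kappa$ is the inclusion of $\wg^\bullet\Fg\cotens\Fc\cong\wg^\bullet\Fg$ in $\Uc^{\ot\bullet}$, which is a quasi-isomorphism by Cartier's theorem. So $\kappa$ is one as well.
\end{proof}

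\subsection{Arbitrary coefficients}\label{SS-arb}

\begin{theorem}\label{T-HP}
Let $M\to(I^\bullet,b_I)$ be a resolution by $\Fc$-injective induced modules, and give $\Tot D(I^\bullet)$ the differential $d+(-1)^pb_I$ on $D^p$. Then
\[
HP^\bullet(\Hc,\sM)\;\cong\bigoplus_{i\equiv\bullet+m\ ({\rm mod}\ 2)}H^i(\Tot D(I^\bullet)).
\]
\end{theorem}
\begin{proof}
Place $C^n(\Hc,\sI^q)$ and $D^{m-n}(I^q)$ in degree $n+q$. They form mixed complexes with operators $(b+(-1)^{m-n}b_I,\,B)$ and $((-1)^{m-n}b_I,\,d)$ respectively, and we have maps of mixed complexes
\[
C(\Hc,\sM)\longrightarrow C(\Hc,\sI^\bullet)\overset{\kappa}{\longleftarrow}D(I^\bullet).
\]
The first is a quasi-isomorphism for each fixed $n$, because $\Hc^{\ot n}\ot-$ is exact. The second is a quasi-isomorphism for each fixed $q$, by Proposition \ref{P-key}. These double complexes lie in the first quadrant, so both maps are quasi-isomorphisms for the total Hochschild differentials, and hence isomorphisms on $HP$. The periodic complex of $D(I^\bullet)$ is $\Tot D(I^\bullet)$, with $D^p(I^q)$ in parity $p+q+m$.
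\end{proof}

\section{The van Est isomorphism}\label{S4}

In Subsection \ref{SS-rel} we prove part (a) of Theorem \ref{main}, and in Subsection \ref{SS-V} part (b). Subsection \ref{SS-ex} contains the two counterexamples.

\subsection{Relative Lie algebra cohomology}\label{SS-rel}

A matched pair is a Lie algebra $\Fa=\Fg_1\bowtie\Fg_2$ which is the vector space direct sum of two subalgebras. For $X\in\Fg_1$ and $\xi\in\Fg_2$ one writes $[\xi,X]=\xi\rt X+\xi\lt X\in\Fg_1\oplus\Fg_2$. A $\Fg_1$-Hopf algebra $\Fc$ is {\em $(\Fg_1,\Fg_2)$-related} if it has a Hopf pairing with $U(\Fg_2)$ which is compatible with these actions. We use the compatibility only in the form
\begin{equation}\label{related}
\langle\xi,X\rt f\rangle=\langle\xi\lt X,f\rangle,\qquad X\ns0\langle\xi,X\ns1\rangle=\xi\rt X .
\end{equation}
Every comodule is a $\Fg_2$-module by $\xi v=v\ns0\langle\xi,v\ns1\rangle$. On an induced module, pairing $\nabla(Xv)=X\bullet\nabla v$ with $\xi$ gives $\xi Xv=X\xi v+(\xi\rt X)v+(\xi\lt X)v$. So induced modules are $\Fa$-modules.

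We write $C^n(\Fa,\Fh,M)=\Hom_\Fh(\wg^n(\Fa/\Fh),M)$ for the relative Chevalley-Eilenberg complex. In an {\em $\Fc$-Levi decomposition} $\Fg_2=\Fh\ltimes\Fl$, the reductive algebra $\Fh$ acts semisimply on $\Fl$ and on all comodules. Moreover, for every comodule $V$, the map given by the pairing from the cobar complex of $V$ to $C^\bullet(\Fl,V)^\Fh=C^\bullet(\Fg_2,\Fh,V)$ is required to be a quasi-isomorphism. We need this only for injective $V$, where it says that
\begin{equation}\label{levi}
V^{{\rm co}\,\Fc}\hookrightarrow C^\bullet(\Fg_2,\Fh,V)\quad\text{is a quasi-isomorphism.}
\end{equation}
From now on the hypotheses of Theorem \ref{main} are in force, and $\Fg=\Fg_1$. Invariance of $\Fh$ means $\Fh\lt\Fg_1\subseteq\Fh$.

\begin{proposition}\label{P-Lie}
If $I$ is an $\Fc$-injective induced module, the inclusion $D(I)\subseteq C(\Fa,\Fh,I)$ is a quasi-isomorphism.
\end{proposition}
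\begin{proof}
As $\Fg_1$ and $\Fg_2$ are subalgebras, $C(\Fa,I)=\wg^\bullet\Fg_1^*\ot\wg^\bullet\Fg_2^*\ot I$ is a bicomplex, whose two differentials are the coboundaries of $\Fg_1$ and $\Fg_2$. Since $\Fh$ is invariant, $\Fa/\Fh=\Fg_1\oplus\Fg_2/\Fh$ as $\Fh$-modules. So the relative cochains form a sub-bicomplex, whose $p$th row is $C^\bullet(\Fg_2,\Fh,V)$ with $V=\wg^p\Fg_1^*\ot I$. By \eqref{related}, $\Fg_2$ acts on $V$ through the coaction. The comodule $V$ is injective with coinvariants $D^p(I)$, so \eqref{levi} applies to each row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $I^\bullet$ be a resolution as in Lemma \ref{L-res}, and consider
\begin{equation}\label{zig}
\Tot D(I^\bullet)\overset{j}{\longrightarrow}\Tot C(\Fa,\Fh,I^\bullet)\overset{i}{\longleftarrow}C(\Fa,\Fh,M).
\end{equation}
The inclusion $j$ is a quasi-isomorphism by Proposition \ref{P-Lie}. The resolution consists of semisimple $\Fh$-modules, so it splits over $\Fh$ and stays exact under $\Hom_\Fh(\wg^n(\Fa/\Fh),-)$. Hence the augmentation $i$ is a quasi-isomorphism too. Now apply Theorem \ref{T-HP}.
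\end{proof}

\subsection{The van Est map}\label{SS-V}

Put $D^{p,q}=D^p(I_\Fc^q)$, and view elements of $\Fc$ as functions on the group scheme $K=\Spec\Fc$. Then $D^{p,q}$ consists of the functions $\phi:K^{q+1}\to\wg^p\Fg_1^*\ot M$ with $\phi(k_0k,\dots,k_qk)=k^{-1}\phi(k_0,\dots,k_q)$. The usual passage to inhomogeneous cochains,
\[
c(x_1,\dots,x_q)=\phi(x_1\cdots x_q,\ x_2\cdots x_q,\ \dots,\ x_q,\ 1),
\]
identifies $D^{p,q}$ with $\wg^p\Fg_1^*\ot M\ot\Fc^{\ot q}$ and $b_I$ with the cobar differential. This substitution is $\ve$ in the last factor, followed by iterates of the map $t$ of \eqref{t}. For induced $W$, the map $t$ carries the tensor product action of $\Fg_1$ to the action \eqref{bullet}. So $d$ becomes the coboundary of $\Fg_1$ with values in $M\ot\Fc^{\ot q}$, where $\Fc^{\ot q}$ has the iterated action $\bullet$. Thus $D^{\bullet,\bullet}$ is, up to sign conventions, the bicomplex of \cite[Subsection 5.1]{RS}.

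A cochain is {\em normalized} if it lies in $\wg^p\Fg_1^*\ot M\ot(\ker\ve)^{\ot q}$. As for any cosimplicial object, passing to normalized cochains does not change the cohomology.

For $f\in\Fc$ define $\bar f\in\Fa^*$ by $\bar f(Y)=\ve(Yf)$. This form vanishes on $\Fg_1$ and equals $\langle\,\cdot\,,f\rangle$ on $\Fg_2$. The van Est map of \cite{RS} is
\[
\Vc(\omega\ot f^1\ot\dots\ot f^q)=P(\omega\wg\bar f^1\wg\dots\wg\bar f^q),\qquad\omega\in\wg^p\Fg_1^*\ot M,
\]
where $P$ restricts the arguments in $\Fg_2$ to $\Fl$ and then projects onto the $\Fh$-invariants. Note that $P$ is the identity on $C(\Fa,\Fh,M)$. Let
\[
E=\{f\in\Fc\mid\langle\zeta,f\ps1\rangle f\ps2=0\ \text{ for all }\zeta\in\Fh\}.
\]
We call the cochains in $D(I_E^\bullet)\subseteq D^{\bullet,\bullet}$ {\em $\Fh$-basic}. They are the $\phi$ which are invariant under left translation by $\Fh$ in each variable.

\begin{lemma}\label{L-E}
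$E$ is a unital subalgebra and an $\Fc$-injective induced submodule of $\Fc$.
\end{lemma}
\begin{proof}
The operators $L_\zeta f=\langle\zeta,f\ps1\rangle f\ps2$ are colinear derivations, and $L_\zeta S(f)=-S(\zeta f)$. So they act semisimply, and their joint kernel $E$ has a complementary subcomodule, the sum of their images. By \eqref{ax1} and \eqref{related},
\[
L_\zeta(X\rt f)=X\ns1\,L_{\zeta\lt X\ns0}f+X\rt L_\zeta f .
\]
Since $\Fh$ is invariant, $E$ is stable under $\Fg_1$.
\end{proof}

\begin{lemma}\label{L-r}
The formula
\[
r(\omega\ot f^0\ot\dots\ot f^q)=\ve(f^q)\,\omega\wg\bar f^0\wg\dots\wg\bar f^{q-1},\qquad\omega\in C^n(\Fa,M),
\]
defines a chain map $r:\Tot C(\Fa,I_\Fc^\bullet)\to C(\Fa,M)$ with $ri=\Id$. It maps $\Tot C(\Fa,\Fh,I_E^\bullet)$ into $C(\Fa,\Fh,M)$, and $\Vc=Pr$ on the normalized cochains of $D^{\bullet,\bullet}$.
\end{lemma}
\begin{proof}
Let $Y_a$ and $\theta^a$ be dual bases of $\Fa$ and $\Fa^*$. Then $d\bar f=\theta^a\wg\overline{Y_af}$, since both sides take the value $-\ve([Y,Y']f)$ on $(Y,Y')$. For $x=\omega\ot f^0\ot\dots\ot f^q$ put $y=\omega\wg\bar f^0\wg\dots\wg\bar f^q$. By the Leibniz rule,
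\[
r(dx)=d(rx)+(-1)^{n+q}y,
\]
where the last term comes from the action of $\Fa$ on $f^q$. Since $\bar1=0$, we also have $r(b_Ix)=(-1)^{q+1}y$. Hence $r(d+(-1)^nb_I)=dr$. Clearly $ri=\Id$.

For $f\in E$ the form $\bar f$ vanishes on $\Fh$. So if $x\in\Tot C(\Fa,\Fh,I_E^\bullet)$, then $rx$ and $d(rx)$ are killed by contraction with $\Fh$. By Cartan's formula $rx$ is a relative cochain.

Finally, a normalized cochain $\omega\ot f^1\ot\dots\ot f^q$ corresponds to the function $\phi$ with
\[
\phi(k_0,\dots,k_{q-1},1)=\omega\,f^1(k_0k_1^{-1})\,f^2(k_1k_2^{-1})\cdots f^q(k_{q-1}).
\]
The map $r$ differentiates this once in each variable at the identity, and antisymmetrizes. Each factor vanishes at the identity, so each must receive exactly one derivative. Only the first factor contains $k_0$, so the derivative in $k_1$ falls on the second, and so on. The result is $\omega\wg\bar f^1\wg\dots\wg\bar f^q$.
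\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Theorem \ref{T-HP} and Lemma \ref{L-E}, both $D(I^\bullet_\Fc)$ and $D(I^\bullet_E)$ compute $HP$. The inclusion between them is a quasi-isomorphism, because $I_E^\bullet\to I_\Fc^\bullet$ is a map of injective resolutions of the comodule $M$.

Take $I^\bullet=I^\bullet_E$ in \eqref{zig}. By Lemma \ref{L-r}, $\Vc=rj$ on normalized basic cochains. This is a chain map which preserves the bidegree, hence a map of bicomplexes. As $ri=\Id$, it induces $i^{-1}j$ in cohomology, which is the isomorphism of part (a).
\end{proof}

\begin{remark}
By Lemma \ref{L-r}, $\Vc$ is a map of bicomplexes on all normalized cochains as soon as $P$ commutes with $d$. This holds if $\Fh=0$, and more generally if $\Fg_1\oplus\Fl$ is an ideal of $\Fa$.
\end{remark}

\begin{remark}
The hypotheses of Theorem \ref{main} are examined in \cite{RS} for the geometric Hopf algebras $\Fc=R(\Fg_2)$, $R(G_2)$ and $\mathcal P(G_2)$. The three corollaries drawn there follow in the same way from Theorem \ref{main}, with the parity shifted by $m$ and without the assumption on derivations.
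\end{remark}

\subsection{Two examples}\label{SS-ex}

\begin{example}[The parity]\label{E1}
Let $\Fg_2=0$, $\Fc=\Cb$ and $\Fg_1=\Cb X$, and let $X$ act on $M=\Cb[x]$ by $d/dx$. Then $H^0(\Fa,M)=\Cb$ and $H^1(\Fa,M)=0$. On the other hand, Lemma \ref{L-U} and Cartier's theorem give $HP^0=M/XM=0$ and $HP^1=\ker X=\Cb$. So the shift by $m$ cannot be omitted.
\end{example}

\begin{example}[The domain of $\Vc$]\label{E2}
Let $\Fa=\mathfrak{sl}_3$, let $\Fg_1$ be spanned by the matrix units $e_{31},e_{32}$, and let $\Fg_2$ consist of the block upper triangular matrices with blocks of sizes $2$ and $1$. Let $\Fh=\mathfrak{sl}_2$ be the upper left block and $\Fl$ the radical of $\Fg_2$. Then $\Fh\lt\Fg_1=0$, and $\Fh$ acts on $\Fg_1$ by derivations. Take for $\Fc$ the Hopf algebra $R(\Fg_2)$ of representative functions, and for $M$ the adjoint module $\Fa$. This is an instance of the first corollary to \cite[Theorem 5.9]{RS}.

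Let $\eta\in C^1(\Fa,M)$ be the projection onto $\Fh$ along $\Fg_1\oplus\Fl$. Every linear form on $\Fg_2$ is $\bar f$ for some $f\in\ker\ve$, as one sees from the matrix coefficients of $\Cb^3$. So $\eta=r(c)$ for a normalized $c\in D^{0,1}$, and $\Vc(c)=P\eta=0$. By Lemma \ref{L-r}, $\Vc(dc)$ is the component of $P(d\eta)$ of bidegree $(1,1)$. For $X\in\Fg_1$ and $\xi\in\Fl$ we have $d\eta(X,\xi)=\eta([\xi,X])$. This bilinear map is $\Fh$-invariant, and its value on $(e_{31},e_{23})$ is $e_{21}$. Thus $\Vc(c)=0$ while $\Vc(dc)\ne0$, and $\Vc$ is not a map of bicomplexes on all normalized cochains.
\end{example}

\end{document}
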